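\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\Car}{\mathcal C}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[The regularity threshold for bounded remainder]
{The exact regularity threshold for bounded remainder under the
continuous irrational rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact condition on the size of the boundary which forces a subset
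of the unit square to have bounded remainder for the rotation
$(\{x_1+t\},\{x_2+\alpha t\})_{t\ge0}$, for almost all $\alpha$ and every
starting point. For instance, it suffices that the $r$-neighbourhood of the
boundary has area $O((\log\frac1r)^{-1}(\log\log\frac1r)^{-\gamma})$ with
$\gamma>4$, while $\gamma=4$ does not suffice. All convex sets qualify, which
answers a question of Grepstad and Larcher. For arbitrary measurable sets we
lower Beck's error term $o((\log T)^{3+\varepsilon})$ to
$o(\sqrt{\log T}\log\log T)$, and we show that this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the time that a straight line on the torus spends in a
given set. We identify $I^2=[0,1)^2$ with $\R^2/\Z^2$, and write $\lambda$ for
Lebesgue measure. For a slope $\alpha>0$ let $v=(1,\alpha)$, and put
\[
 \Delta_T(f,\alpha,x)=\int_0^T f(x+tv)\,dt-T\int_{I^2}f\,d\lambda,
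 \qquad \Delta_T(S,\alpha,x)=\Delta_T(\chi_S,\alpha,x).
\]

\begin{definition}
A measurable set $S\subset I^2$ is a \emph{bounded remainder set} for the slope
$\alpha$ and the starting point $x$ if $\sup_{T>0}|\Delta_T(S,\alpha,x)|<\infty$.
\end{definition}

For rotations in discrete time, bounded remainder is a rare arithmetic
coincidence; see Kesten \cite{Ke} for intervals and Grepstad and Lev \cite{GLev}
for higher dimensions. In continuous time the error is small even for the
roughest sets.

\begin{theorem*}[Beck \cite{Be}]
Let $S\subset I^2$ be measurable, $x\in I^2$ and $\varepsilon>0$. Then
$\Delta_T(S,\alpha,x)=o((\log T)^{3+\varepsilon})$ for almost all $\alpha$.
\end{theorem*}

For two classes of regular sets the error is known to be bounded.

\begin{theorem*}[Grepstad and Larcher \cite{GL}]
For almost all $\alpha$, the following are bounded remainder sets for every
starting point: polygons with no edge of slope $\alpha$, and convex sets with
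$C^2$ boundary of positive curvature.
\end{theorem*}

Grepstad and Larcher asked whether each convex set has bounded remainder for
almost all $\alpha$ and every starting point. Borda \cite{Bo} obtained bounded
remainder for polytopes in all dimensions under arithmetic hypotheses, and raised
the problem of finding the widest class of sets with bounded error. For the algebra
generated by convex sets, Goering and Weiss \cite{GW} proved the bound
$o((\log T)^{1+\varepsilon})$ for almost all $\alpha$. Functions of positive
Sobolev regularity, with random direction and starting point, are considered by
Dolgopyat and Fayad \cite[Proposition 7.1]{DF}.

We show that convexity and smoothness can be replaced by a logarithmic condition
on the size of the boundary, and we find this condition exactly. Let
\[
 \beta_S(r)=\lambda\{x:\dist(x,\partial S)\le r\},\qquad
 \omega_S(r)=\sup_{|h|\le r}\lambda\bigl(S\triangle(S+h)\bigr),
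\]
where boundary and distance refer to the torus. Then $\omega_S\le\beta_S$.
For a bounded nondecreasing function $\omega\ge0$, define
\[
 \J(\omega)=\int_0^{1/16}\Bigl(\frac{\omega(r)}{\log(1/r)}\Bigr)^{1/2}
 \log\log\frac1r\;\frac{dr}{r}.
\]

\begin{theorem}\label{thm:main}
Let $S\subset I^2$ be measurable.
\begin{enumerate}
\item[(a)] If $\J(\beta_S)<\infty$, then for almost all $\alpha$ there is a
constant $C$ such that $|\Delta_T(S,\alpha,x)|\le C$ for all $T>0$ and every
$x\in I^2$.
\item[(b)] If $\J(\omega_S)<\infty$, then the same holds for almost every $x$.
\end{enumerate}
\end{theorem}

If $\omega(r)=(\log\frac1r)^{-1}(\log\log\frac1r)^{-\gamma}$ for small $r$, then
$\J(\omega)$ is finite precisely when $\gamma>4$. The hypothesis is therefore
much weaker than $\beta_S(r)=O(r^\varepsilon)$. In particular the question of
\cite{GL} has a positive answer, and the bound of \cite{GW} becomes $O(1)$.

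\begin{corollary}
Let $S$ be convex, or a finite Boolean combination of convex sets, or any set
whose boundary has upper box dimension less than $2$. Then for almost all $\alpha$,
$S$ is a bounded remainder set for every starting point.
\end{corollary}

Our method also gives the final form of Beck's theorem. Put
\[
 \Phi(T)=\sqrt{\log T}\,\log\log T .
\]

\begin{theorem}\label{thm:meas}
Let $S\subset I^2$ be measurable and $x\in I^2$. Then
$\Delta_T(S,\alpha,x)=o(\Phi(T))$ for almost all $\alpha$.
\end{theorem}

Here the exceptional slopes have to depend on $x$, because a Besicovitch null set
contains a full line of every slope. For the same reason, Theorem
\ref{thm:main}(b) cannot hold for every $x$.

The exceptional slopes in Theorem \ref{thm:main} have to depend on $S$, since for
every $\alpha$ some parallelogram has unbounded remainder \cite{GL}. For convex
sets we can describe explicit good slopes. Let $S$ be convex with nonempty
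interior, viewed as a subset of the plane, and let $\ell_S(y)$ be the length of
the interval $\{t:(t,y+t\alpha)\in S\}$. If $[B_1,B_2]$ is the support of $\ell_S$,
put
\[
 \gamma_S(r)=\ell_S(B_1+r)+\ell_S(B_2-r).
\]
Thus $\gamma_S$ measures the flatness of $S$ at its two supporting lines of slope
$\alpha$. We write $\alpha=[a_0;a_1,a_2,\dots]$, with convergents $p_l/q_l$.

\begin{theorem}\label{thm:convex}
Let $\alpha>0$ be irrational and $S\subset I^2$ convex. If
$\sum_l a_{l+1}\gamma_S(1/q_l)<\infty$, then
$\sup_{x,T}|\Delta_T(S,\alpha,x)|<\infty$.
\end{theorem}

\begin{corollary}\label{cor:convex}
For almost all $\alpha$, every convex set with
$\gamma_S(r)=O((\log\frac1r)^{-1-\varepsilon})$ for some $\varepsilon>0$ is a
bounded remainder set for every starting point.
\end{corollary}

This contains the theorem of Grepstad and Larcher. Indeed, positive curvature
gives $\gamma_S(r)=O(\sqrt r)$. A polygon with no edge of slope $\alpha$ is cut by
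vertical lines into convex pieces with $\gamma_S(r)=O(r)$. In the curved case
Theorem \ref{thm:convex} also removes the factor $a_1+\dots+a_{l+1}$ from the
condition $\sum_l a_{l+1}q_l^{-1/2}(a_1+\dots+a_{l+1})<\infty$ used in \cite{GL}.
For convex polygons it recovers the boundedness given by \cite[Theorem 4]{Bo}.

Theorems \ref{thm:main} and \ref{thm:meas} and Corollary \ref{cor:convex} are
optimal in the following sense.

\begin{theorem}\label{thm:neg}\quad
\begin{enumerate}
\item[(a)] Let $\omega:(0,1]\to(0,1]$ be nondecreasing, with $\omega(0+)=0$ and
$\omega(r)/r$ nonincreasing. If $\J(\omega)=\infty$, there is a compact set $S$
with $\beta_S=O(\omega)$ which, for almost all $\alpha$, is not a bounded
remainder set for any starting point.
\item[(b)] Let $\psi\ge1$ be nondecreasing with $\psi(T)=o(\Phi(T))$. There is a
compact set $S$ such that, for almost all $\alpha$ and every $x$,
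\[
 \limsup_{T\to\infty}|\Delta_T(S,\alpha,x)|/\psi(T)=\infty .
\]
\item[(c)] For almost all $\alpha$ there is a convex set with
$\gamma_S(r)=O(1/\log\frac1r)$ which is not a bounded remainder set for any
starting point.
\end{enumerate}
\end{theorem}

The main difficulty is a sum of small divisors over the frequencies of size $2^j$.
Taking absolute values term by term loses a factor $j$. We lose only $\log j$, by
arranging the frequencies along lattice lines chosen from a Farey dissection and
applying the Carleson--Hunt theorem on each line. Section \ref{sec:pos} contains
this estimate and the proofs of the positive results. Theorem \ref{thm:neg} is
proved in Section \ref{sec:neg}.

\section{Preliminaries and proofs of Theorems \ref{thm:main}, \ref{thm:meas}
and \ref{thm:convex}}\label{sec:pos}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$.
The notation $A\ll B$ means $A=O(B)$. Throughout, $X_k=2^{2^k}$. Splitting the
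integral at the points $1/X_k$ shows that
\begin{equation}\label{eq:series}
 \J(\omega)<\infty\iff\sum_k k\,2^{k/2}\,\omega(1/X_k)^{1/2}<\infty .
\end{equation}

\subsection{Continued fractions}
For irrational $\alpha>0$ we have $p_{l+2}\ge2p_l$, $q_{l+2}\ge2q_l$ and
\begin{equation}\label{eq:cf}
 \frac1{2q_{l+1}}<|q_l\alpha-p_l|<\frac1{q_{l+1}},\qquad
 a_{l+1}q_l\le q_{l+1}\le2a_{l+1}q_l .
\end{equation}
By Legendre's theorem, a reduced fraction $p/q$ with $q|q\alpha-p|<1/2$ is a
convergent. Put $A_L=a_1+\dots+a_L$. We use the following metric theorems of
L\'evy, of Borel and Bernstein (see \cite{RS} for both), and of Diamond and
Vaaler \cite{DV}.

\begin{lemma}\label{lem:metric}
Almost every $\alpha$ has the following properties.
\begin{enumerate}
\item[(i)] $(\log q_l)/l\to\pi^2/(12\log2)$.
\item[(ii)] $a_l\le l\log^2l$ for all large $l$, and $a_l>l\log l$ infinitely often.
\item[(iii)] $A_L-\max_{l\le L}a_l\sim L\log L/\log2$.
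\end{enumerate}
\end{lemma}

For a $1$-periodic function $h$, let
\[
 \err_N(h,\alpha)=\sup_y\Bigl|\sum_{k=0}^{N-1}h(y+k\alpha)-N\int_0^1h\Bigr| .
\]
The Denjoy--Koksma inequality \cite{He} states that
$\err_{q_l}(h,\alpha)\le\Var h$. By the Ostrowski expansion, every $N<q_L$ equals
$\sum_{l<L}b_lq_l$ with integers $0\le b_l\le a_{l+1}$. Hence
\begin{equation}\label{eq:ostr}
 \err_N(h,\alpha)\le\sum_{l<L}a_{l+1}\err_{q_l}(h,\alpha)\le A_L\Var h
 \qquad(N<q_L).
\end{equation}

\subsection{Functions of bounded remainder}
In this subsection $\alpha\in(0,1)$ is irrational. For $n=(p,q)\in\Z^2$ put
\[
 e_n(x)=e(qx_2-px_1),\qquad u_n=u_n(\alpha)=q\alpha-p,
\]
so that $e_n(x+tv)=e_n(x)e(tu_n)$. Let $f=\sum c_ne_n$ be a real function in
$L^2(I^2)$. Let $f_0$ be the part of this series with $q=0$. For $j\ge1$ define
\[
 Z_j=\{(p,q):2^{j-1}\le q<2^j\},\qquad f_j=\sum_{n\in Z_j}c_ne_n,\qquad
 \sigma_j=\|f_j\|_2 .
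\]
Then $f=f_0+2\re\sum_{j\ge1}f_j$. The quantity to be estimated is
\[
 M_j(\alpha)=\sup_x\Bigl|\sum_{n\in Z_j}\frac{c_ne_n(x)}{u_n}\Bigr| .
\]
The series converges absolutely by the Cauchy--Schwarz inequality. Since $f_j$
involves finitely many $q$, its Fourier series converges in $L^2$ on each orbit
segment. Integrating term by term gives
\begin{equation}\label{eq:cob}
 \Bigl|\int_0^Tf_j(x+tv)\,dt\Bigr|\le M_j(\alpha)\qquad\text{for all }x,T.
\end{equation}

\begin{proposition}\label{prop:M}\quad
\begin{enumerate}
\item[(a)] If $\sum_j\sigma_j\log j<\infty$, then $\sum_jM_j(\alpha)<\infty$ for
almost all $\alpha$.
\item[(b)] For every real $f\in L^2$ we have
$\sum_{j\le J}M_j(\alpha)=o(\sqrt J\log J)$ for almost all $\alpha$.
\end{enumerate}
\end{proposition}

We need two lemmas. The first is a discrete form of the Carleson--Hunt theorem,
of a type going back to M\'at\'e \cite{Ma}.

\begin{lemma}\label{lem:carleson}
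For $d\in\ell^2(\Z)$ and $y\in\R$, let
\[
 \Car d(y)=\sup_{\xi\in\R,\ r\ge1}\Bigl|\sum_{|y-k|>r}\frac{d_ke(k\xi)}{y-k}\Bigr| .
\]
Then $\|\Car d\|_{L^2(\R)}\ll\|d\|_2$.
\end{lemma}

\begin{proof}
The maximal Carleson operator
\[
 F\mapsto\sup_{\xi\in\R,\ r>0}\Bigl|\int_{|y-t|>r}\frac{F(t)e(\xi t)}{y-t}\,dt\Bigr|
\]
is bounded on $L^2(\R)$; see \cite[Section 6.3]{Gr}. Take
$F=\sum_kd_k\chi_{[k-1/2,k+1/2)}$. We may restrict to $|\xi|\le1/2$. For $r\ge1$
the integral then equals the sum in the lemma multiplied by
$\sin(\pi\xi)/(\pi\xi)\ge2/\pi$, up to an error
\[
 \ll\sum_k\frac{|d_k|}{1+|y-k|^2}+\sup_k\frac{|d_k|}{1+|y-k|}.
\]
The last term accounts for the two intervals cut by $y\pm r$. Both terms have
$L^2$ norm $\ll\|d\|_2$.
\end{proof}

The next lemma handles, in a single step, all divisors between $K/N$ and $K^2/N$,
where $K=N/Q$.

\begin{lemma}\label{lem:farey}
Let $N=2^{j-1}$, let $1\le Q\le N$ be real, and let $E$ be the set of
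$\alpha\in(0,1)$ with $\|q\alpha\|\ge1/N$ for all $1\le q\le Q$. Put
\[
 G(\alpha)=\sup\Bigl|\sum_{n\in Z_j,\ r<|u_n|\le r'}\frac{c_ne_n(x)}{u_n}\Bigr|,
\]
the supremum being over all $x$ and all $1/Q\le r\le r'\le N/Q^2$. Then
$\|G\|_{L^2(E)}\ll\sigma_j$, with an absolute constant.
\end{lemma}

\begin{proof}
Cut $[0,1]$ at the mediants of consecutive Farey fractions of order
$\lfloor Q\rfloor$. Each of the resulting arcs $I$ has length at least
$1/(2Q^2)$. It contains a reduced fraction $a/b$, $b\le Q$, such that
$|b\alpha-a|\le1/Q$ on $I$. For $\alpha\in I$, only those $n$ with
$\dist(p/q,I)\le Q^{-2}$ occur in $G(\alpha)$. Let $c^I$ be the restriction of $c$
to these $n\in Z_j$. Each $n$ is used by $O(1)$ arcs, so it suffices to prove
\begin{equation}\label{eq:arc}
 \int_{I\cap E}G^2\,d\alpha\ll\|c^I\|_2^2 .
\end{equation}

Put $\theta=b\alpha-a$ and $s=N|\theta|$. On $I\cap E$ we have $s\ge1$. For
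$m\in\Z$, the solutions of $bp-aq=m$ form a line $\{n_m+k(a,b):k\in\Z\}$, and on
this line
\begin{equation}\label{eq:line}
 u_n=\frac{q\theta-m}{b}.
\end{equation}
Let $d^m_k=c^I_{n_m+k(a,b)}$ and $z_m=\|d^m\|_2$, so that
$\sum_mz_m^2=\|c^I\|_2^2$. Define $G_m$ in the same way as $G$, using only the
$m$th line. Then $G\le\sum_mG_m$.

Suppose that $m\ne0$. Along the line we have $u_n=\theta(k-y_m)$, where
$y_m=-u_{n_m}/\theta$, and $e_n(x)=e_{n_m}(x)e(k(bx_2-ax_1))$. Since
$r/|\theta|\ge1$, it follows that
\[
 G_m(\alpha)\le2|\theta|^{-1}\,\Car d^m(y_m).
\]
By \eqref{eq:line}, $y_m$ differs from $m/(b\theta)$ by a constant. So $y_m$ is an
injective function of $\alpha$ with $|dy_m/d\alpha|=|m|/\theta^2$. Changing
variables and using Lemma \ref{lem:carleson}, we obtain
\begin{equation}\label{eq:Gm}
 \int_IG_m^2\,d\alpha\ll z_m^2/|m| .
\end{equation}

For a given $\alpha$, call $m$ \emph{close} if $s/2\le|m|\le4s$. There are $O(s)$
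close values, and so
\[
 \Bigl(\sum_{m\text{ close}}G_m\Bigr)^2\ll\sum_{m\ne0}|m|\,G_m^2 .
\]
By \eqref{eq:Gm}, the right side has integral $\ll\|c^I\|_2^2$.

If $m$ is not close, then $|q\theta-m|\ge(s+|m|)/3$ for $N\le q<2N$, because
$s\le q|\theta|<2s$. Each line contains at most $2N/b$ points of $Z_j$. Hence
\eqref{eq:line} and the Cauchy--Schwarz inequality give
\[
 \sum_{m\text{ not close}}G_m\ll\sqrt{bN}\sum_{m\in\Z}\frac{z_m}{s+|m|}.
\]
The map $\alpha\mapsto s$ is at most two-to-one, with $|ds|=bN\,d\alpha$. The
square of the last expression therefore has integral over $I\cap E$
\[
 \ll\int_1^\infty\Bigl(\sum_m\frac{z_m}{s+|m|}\Bigr)^2ds\ll\sum_mz_m^2,
\]
by Hilbert's inequality. This proves \eqref{eq:arc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:M}]
Let $j\ge2$ and $N=2^{j-1}$, and define
\[
 E_j=\{\alpha\in(0,1):\|q\alpha\|\ge j^{-3}q^{-1}\text{ for }1\le q<2^j\}.
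\]
Its complement has measure $O(j^{-2})$, so almost every $\alpha$ lies in $E_j$ for
all large $j$. Let $Z_j(\alpha)=\{n\in Z_j:|u_n|\le j^3/N\}$. Then
$M_j\le V_j+R_j$, where
\[
 V_j=\sup_x\Bigl|\sum_{n\in Z_j\setminus Z_j(\alpha)}\frac{c_ne_n(x)}{u_n}\Bigr|,
 \qquad R_j=\sum_{n\in Z_j(\alpha)}\frac{|c_n|}{|u_n|}.
\]
We first show that
\begin{equation}\label{eq:V}
 \|V_j\|_{L^2(E_j)}\ll\sigma_j\log j .
\end{equation}
The terms with $|u_n|>\max(1,j^3/N)$ contribute at most
$\sum_{N\le q<2N}\Car d^q(q\alpha)$, where $d^q_p=c_{(p,q)}$. By Lemma
\ref{lem:carleson}, this has $L^2$ norm $\ll\sum_qq^{-1/2}\|d^q\|_2\ll\sigma_j$.
For the remaining terms put $K_i=j^{3\cdot2^i}$, $i\ge0$. There are $O(\log j)$
indices with $K_i\le N$, and the corresponding intervals $(K_i/N,K_i^2/N]$ cover
$(j^3/N,1]$. For each of them apply Lemma \ref{lem:farey} with $Q=N/K_i$. As
$Q\le N/j^3$, we have $E_j\subset E$. This gives \eqref{eq:V}.

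On $E_j$ we have $|u_n|\ge1/(2j^3N)$ for $n\in Z_j$. Therefore
\[
 \int_{\{\alpha\in E_j:\ n\in Z_j(\alpha)\}}\frac{d\alpha}{|u_n|}\ll\frac{\log j}N,
\]
and the domain is nonempty for only $O(N^2)$ points $n$. Writing
$H_j=\sum_{n\in Z_j(\alpha)}q|c_n|^2/|u_n|$, we deduce that
\begin{equation}\label{eq:R}
 \int_{E_j}R_j\,d\alpha\ll\sigma_j\log j,\qquad
 \int_{E_j}H_j\,d\alpha\ll\sigma_j^2\log j .
\end{equation}
Part (a) follows from \eqref{eq:V} and \eqref{eq:R}.

We turn to (b). Since $\sum\sigma_j^2<\infty$, the series $\sum V_j^2/\log^2j$ and
$\sum H_j/\log j$ converge almost everywhere. By Kronecker's lemma,
\begin{equation}\label{eq:kron}
 \sum_{j\le J}V_j^2=o(\log^2J),\qquad\sum_{j\le J}H_j=o(\log J).
\end{equation}
The first relation gives $\sum_{j\le J}V_j=o(\sqrt J\log J)$.

To treat $\sum_{j\le J}R_j$, choose $l^*$ to maximize $a_{l+1}$ subject to
$q_l<2^J$. Let $\mathcal A$ be the set $\bigcup_{2\le j\le J}Z_j(\alpha)$ with the
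multiples of $(p_{l^*},q_{l^*})$ removed. We claim that for almost all $\alpha$
\begin{equation}\label{eq:count}
 \sum_{n\in\mathcal A}\frac1{q|u_n|}\ll_\alpha J\log J .
\end{equation}
By \eqref{eq:cf}, the multiples of $(p_l,q_l)$ contribute $O(a_{l+1})$. There are
$O(J)$ relevant indices $l$, so the total over $l\ne l^*$ is $O(J\log J)$ by Lemma
\ref{lem:metric}(iii).

Now count the $n=d(p',q')\in Z_j$ with $|u_n|\le K/N$ for which $p'/q'$ is reduced
and not a convergent. Legendre's theorem gives $d^2/2\le q|u_n|<2K$, so $K>1/4$
and $d<2\sqrt K$. For fixed $d$, the fractions $p'/q'$ lie within $K/N^2$ of
$\alpha$ and are at least $d^2/(4N^2)$ apart. The number of such $n$ is thus at most
$\sum_{d<2\sqrt K}(1+8K/d^2)\ll K$. Summing over dyadic $K\le2j^3$, we see that
these points contribute $O(\log j)$ for each $j$. This proves \eqref{eq:count}.

By the Cauchy--Schwarz inequality, \eqref{eq:kron} and \eqref{eq:count},
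\[
 \sum_{n\in\mathcal A}\frac{|c_n|}{|u_n|}=o(\sqrt J\log J).
\]
It remains to consider the removed multiples. For primitive $n=(p,q)$ with $q\ge1$
put $\tilde c_n=\sum_{d\ge1}|c_{dn}|/d$. Then $\sum\tilde c_n^{\,2}\ll\|f\|_2^2$,
and the multiples of $n$ contribute at most $\tilde c_n/|u_n|$. For $q\ge16$ and
$\varepsilon>0$, the set of $\alpha$ with $\tilde c_n/|u_n|>\varepsilon\Phi(q)$ has
measure at most $2\tilde c_n/(\varepsilon q\Phi(q))$. The sum of these measures over
$0\le p\le q$ and $q\ge16$ is finite, by the Cauchy--Schwarz inequality and the
convergence of $\sum1/(q\Phi(q)^2)$. By the Borel--Cantelli lemma, almost every
$\alpha$ satisfies $\tilde c_{(p_l,q_l)}/|q_l\alpha-p_l|=o(\Phi(q_l))$. So the
removed terms contribute $o(\Phi(2^J))=o(\sqrt J\log J)$, and (b) follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:meas}}
The automorphism $(x_1,x_2)\mapsto(x_1,x_2-mx_1)$ of the torus changes the slope
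$\alpha$ into $\alpha-m$. It preserves measure and is bi-Lipschitz, so by
\eqref{eq:series} it preserves our hypotheses. We may therefore assume that
$\alpha\in(0,1)$. We apply the notation above to $f=\chi_S$. Since $f_0$ depends
only on $x_1$ and takes values in $[0,1]$, we have $|\Delta_T(f_0,\alpha,x)|\le1$.

To pass from almost every starting point to every starting point, we use a
consequence of C\'ordoba's Kakeya estimate \cite{Co}. We include the Fourier
analytic proof, which follows Bourgain \cite{Bou}.

\begin{lemma}\label{lem:kakeya}
Suppose that $\liminf_{r\to0}\beta_S(r)\log\frac1r=0$. Then for almost all
$\alpha$, every orbit of slope $\alpha$ spends zero time in $\partial S$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the indicator function of the closed $r$-neighbourhood of
$\partial S$, and put $\kappa_q(t)=\int_0^1\kappa(t,y)e(-qy)\,dy$. The time spent in
$\partial S$ by the segment $(t,y+t\alpha)$, $0\le t\le1$, is at most
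\[
 \frac1{2r}\int_{-r}^r\int_0^1\kappa(t,y+s+t\alpha)\,dt\,ds .
\]
This is a continuous function of $y$. It is therefore bounded by the sum of the
moduli of its Fourier coefficients, which is at most
\[
 \beta_S(r)+\sum_{q\ne0}\min\Bigl(1,\frac1{|q|r}\Bigr)
 \Bigl|\int_0^1\kappa_q(t)e(qt\alpha)\,dt\Bigr| .
\]
By Plancherel's theorem the last integral has norm $|q|^{-1/2}\|\kappa_q\|_2$ in
$L^2(\R,d\alpha)$. Also $\sum\|\kappa_q\|_2^2=\beta_S(r)$. So our bound, which is
independent of $y$, has norm $\ll(\beta_S(r)\log\frac1r)^{1/2}$ in $L^2(0,1)$. Now
let $r\to0$ along a suitable sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $q\ge X_k$, the mean of $|e(qh)-1|^2$ over $0\le h\le1/X_k$ is at least $1$.
Parseval's identity then gives $\sum_{j>2^k}\sigma_j^2\le\omega_S(1/X_k)$, whence
\[
 \sum_{2^k<j\le2^{k+1}}\sigma_j\log j\ll(k+1)2^{k/2}\omega_S(1/X_k)^{1/2}.
\]
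Under either hypothesis, \eqref{eq:series} and Proposition \ref{prop:M}(a) show
that $C=1+2\sum_jM_j(\alpha)$ is finite for almost all $\alpha$. For fixed $T$, the
map $f\mapsto\Delta_T(f,\alpha,\cdot)$ is continuous on $L^2$. So \eqref{eq:cob}
implies $|\Delta_T(S,\alpha,x)|\le C$ for almost every $x$ and all rational $T$, and
hence for all $T$. This proves (b).

In case (a), \eqref{eq:series} implies $2^k\beta_S(1/X_k)\to0$, so Lemma
\ref{lem:kakeya} applies. By dominated convergence, for almost all $\alpha$ the
function $\Delta_T(S,\alpha,\cdot)$ is continuous for each $T$. The bound therefore
extends to every $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
After translating $S$ we may take $x=0$. It suffices to prove that
\begin{equation}\label{eq:goal}
 \sup_{1\le T\le X_k}|\Delta_T(S,\alpha,0)|=o(k2^{k/2})
\end{equation}
for almost all $\alpha$. Let $k$ be large, $X=X_k$ and $J=3\cdot2^k$. The function
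$g=f-f_0-2\re\sum_{1\le j\le J}f_j$ contains only frequencies with $|q|\ge X^3$.

Fix a smooth probability density $\eta$ supported in $[0,1]$, and put
$\varphi_T=\chi_{[1,T]}*\eta$. Then $0\le\varphi_T\le1$, the support of $\varphi_T$
lies in $[1,X+1]$, and $|\widehat{\varphi_T}(u)|\ll|u|^{-6}$ for $|u|\ge1$. As $f$
is bounded, \eqref{eq:cob} gives
\begin{equation}\label{eq:split}
 |\Delta_T(S,\alpha,0)|\ll1+\sum_{j\le J}M_j(\alpha)
 +\Bigl|\int g(tv)\varphi_T(t)\,dt\Bigr| .
\end{equation}
The sum is $o(k2^{k/2})$ by Proposition \ref{prop:M}(b).

Divide $[0,1]$ into intervals $I$ of length $X^{-2}$. Let $g_I$ be the part of the
Fourier series of $g$ with $\dist(p/q,I)\le X^{-2}$. Then $\sum_I\|g_I\|_2^2\ll1$.
The map $(t,\alpha)\mapsto tv$ has Jacobian $t$ and takes $[1,X+1]\times I$
bijectively onto a bounded plane region $\Gamma_I$. In particular, for almost all
$\alpha\in I$, a fixed subsequence of the partial Fourier sums of $g-g_I$ converges
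in $L^2$ on the segment $\{tv:1\le t\le X+1\}$. We may thus integrate term by term.
Each frequency of $g-g_I$ satisfies $|u_n|\ge|q|X^{-2}\ge|q|^{1/3}$, and so
$|n|\ll|u_n|^3$. The contribution of $g-g_I$ to \eqref{eq:split} is therefore
$\ll\sum_{n\ne0}|c_n||n|^{-2}\ll1$.

For $\alpha\in I$ put $Y_k(\alpha)=\int_1^{X+1}|g_I(tv)|^2\,t\,dt$. Then
\begin{equation}\label{eq:Y}
 \Bigl|\int g_I(tv)\varphi_T(t)\,dt\Bigr|^2\le Y_k(\alpha)\log(X+1)\ll2^kY_k(\alpha).
\end{equation}
Let $\mu(\alpha)$ be the number of integer points in the parallelogram $|q|\le X$,
$|q\alpha-p|\le4/X$. If two points of $\Gamma_I$ differ by an integer vector $(q,p)$,
then this vector lies in the parallelogram for every $\alpha\in I$. Consequently
\[
 \int_IY_k\,d\alpha=\int_{\Gamma_I}|g_I|^2\le\|g_I\|_2^2\,\min_{\alpha\in I}\mu(\alpha).
\]
The parallelogram has area $16$. If its integer points are not collinear, Pick's
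theorem gives $\mu(\alpha)\le34$. Otherwise they are the $2D+1$ multiples of one
primitive vector, and if $D\ge1$ there is $1\le q\le X/D$ with
$\|q\alpha\|\le4/(XD)$. Hence the set
$E_k'=\{\alpha:\mu(\alpha)\le34+2k^{2/3}\}$ has complement of measure
$O(k^{-4/3})$. Moreover $\int_{E_k'}Y_k\,d\alpha\ll k^{2/3}$.

It follows that almost every $\alpha$ lies in $E_k'$ for all large $k$, and that
$\sum_kk^{-2}Y_k(\alpha)$ converges almost everywhere. Thus $Y_k=o(k^2)$, and
\eqref{eq:split} and \eqref{eq:Y} yield \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}
We use the reduction to the circle from \cite{GL}, as well as the idea from that
paper of comparing $\alpha$ with its convergents. Let
$\tau(y)=\sum_{m\in\Z}\ell_S(y+m)$. Cutting the orbit where it crosses $x_1=0$ gives
\begin{equation}\label{eq:circle}
 \Delta_T(S,\alpha,x)=\sum_{k=0}^{\lfloor T\rfloor-1}
 \bigl(\tau(x_2-\alpha x_1+k\alpha)-\lambda(S)\bigr)+O(1).
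\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Shift $\ell_S$ so that its support is $[0,B]$. It is concave there, and the
hypothesis forces it to tend to zero at both ends. Hence
\begin{equation}\label{eq:green}
 \ell_S=\int_{(0,B)}h_s\,d\nu(s),\qquad
 h_s(y)=\frac{\min(y,s)\,(B-\max(y,s))}{B}\,\chi_{[0,B]}(y),
\end{equation}
where $\nu=-\ell_S''$ is a positive measure. Put $d(s)=\min(s,B-s)$. For
$r\le B/2$ we have $h_s(r)+h_s(B-r)=\min(r,d(s))$, so
\begin{equation}\label{eq:gamma}
 \gamma_S(r)=\int\min(r,d(s))\,d\nu(s).
\end{equation}
Let $h$ be the periodization of $h_s$, and let $d=d(s)$. We claim that
\begin{equation}\label{eq:hat}
 \sup_N\err_N(h,\alpha)\ll\sum_la_{l+1}\min(d,1/q_l).
\end{equation}
Integrating this against $\nu$, and using \eqref{eq:circle} and \eqref{eq:gamma},
proves the theorem.

We have $\Var h\le2d$ and $\Var h'\le2$. The first bound gives
$\err_{q_l}(h,\alpha)\le2d$. The second gives $|\hat h(m)|\ll m^{-2}$, and hence
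$\err_{q_l}(h,p_l/q_l)\ll1/q_l$. Every irrational $\alpha'$ between $p_l/q_l$ and
$\alpha$ has partial quotients $a_1,\dots,a_l$ in its first $l$ places. Since $h'$
has mean zero, \eqref{eq:ostr} and partial summation give
\[
 \Bigl|\frac{\partial}{\partial\alpha'}\sum_{k<q_l}h(y+k\alpha')\Bigr|
 =\Bigl|\sum_{k<q_l}kh'(y+k\alpha')\Bigr|\ll q_lA_l
\]
for almost all such $\alpha'$. Integrating from $p_l/q_l$ to $\alpha$, we get
$\err_{q_l}(h,\alpha)\ll1/q_l+A_l/q_{l+1}$. So
$a_{l+1}\err_{q_l}(h,\alpha)\ll A_{l+1}/q_l$, and \eqref{eq:ostr} yields
\[
 \sup_N\err_N(h,\alpha)\ll d\sum_{q_l\le1/d}a_{l+1}
 +\sum_ia_{i+1}\sum_{l\ge i,\ q_l>1/d}\frac1{q_l}.
\]
The inner sum is $\ll\min(d,1/q_i)$, since $q_{l+2}\ge2q_l$. This proves
\eqref{eq:hat}.
\end{proof}

By Lemma \ref{lem:metric}, almost every $\alpha$ satisfies $A_L\ll L\log^2L$. Partial
summation then shows that $\sum_l a_{l+1}l^{-1-\varepsilon}$ converges for all
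$\varepsilon>0$. As $\log q_l\gg l$, Corollary \ref{cor:convex} follows.

\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

Parts (a) and (b) come from one random construction. Let $W_1,W_2,\dots\ge0$ satisfy
$\sum W_k\le1/2$, and put
\[
 \Sigma_K=\sum_{k\le K}k2^{k/2}W_k^{1/2}.
\]
For $k\ge1$ and $2^k<j\le2^{k+1}$, let $\delta_j=2^{-j-1}$, and let $w_j$ be the
largest multiple of $\delta_j$ not exceeding $2^{-k}W_k$. Starting from $x_1=0$,
place vertical strips of widths $w_3,w_4,\dots$ side by side, and let $w=\sum w_j$.
Cut the $j$th strip into closed squares of side $\delta_j$, which we call the
squares of level $j$. Give the squares $P$ independent uniform signs
$\varepsilon_P$. Let $S$ be the union of the circle $x_1=w$ and all squares with
$\varepsilon_P=1$.

The set $S$ is compact. Its boundary lies in countably many horizontal and vertical
circles, so $\Delta_T(S,\alpha,x)$ is continuous in $(T,x)$ for each $\alpha>0$.
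Define
\[
 D_K(\alpha)=\sup_{T\le X_{K+2}}\ \sup_x|\Delta_T(S,\alpha,x)| .
\]

\begin{lemma}\label{lem:random}
Suppose that $\Sigma_K\to\infty$, and let $\mathcal K$ be an infinite set of positive
integers. The signs can be chosen so that
$\limsup_{K\in\mathcal K}D_K(\alpha)/\Sigma_K>0$ for almost all $\alpha$.
\end{lemma}

\begin{proof}
By Fubini's theorem it suffices to fix $\alpha$ as in Lemma \ref{lem:metric} and to
show that the conclusion has probability one. Constants may depend on $\alpha$.

Let $g_j=\sum\varepsilon_P\chi_P$, summed over the squares of level $j$. Put
$F_j=\Delta_T(g_j,\alpha,\cdot)$ and $F=\sum_jF_j$. This series converges uniformly,
as $|F_j|\le2(T+1)w_j$. Since a vertical strip has remainder at most $1$, we have
$\Delta_T(S,\alpha,\cdot)=F/2+O(1)$.

Let $n_l=(p_l,q_l)$, and let $j(l)$ be the least $j$ with $\max(p_l,q_l)\le2^j$. We
take Fourier coefficients with respect to the characters $e_n$. For a square of level
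$j=j(l)$ we have $|\widehat{\chi_P}(n_l)|\gg\delta_j^2$. There are $w_j/\delta_j^2$ such
squares, so Khinchin's inequality gives
$\E|\widehat{g_j}(n_l)|\gg\delta_j\sqrt{w_j}\gg\sqrt{w_j}/q_l$. By \eqref{eq:cf},
\begin{equation}\label{eq:coef}
 \E|\widehat{F_{j(l)}}(n_l)|
 =\E|\widehat{g_{j(l)}}(n_l)|\,\frac{|e(Tu_{n_l})-1|}{2\pi|u_{n_l}|}
 \gg a_{l+1}\sqrt{w_{j(l)}}\;|e(Tu_{n_l})-1| .
\end{equation}

By Lemma \ref{lem:metric}(i), the number of $l$ with $j(l)\le2^k$ is asymptotic to a
constant times $2^k$. Part (iii) of that lemma then shows that, for large $k$, the sum
of $a_{l+1}$ over $2^k<j(l)\le2^{k+1}$ is $\gg k2^k$. In this range
$\sqrt{w_j}\ge2^{-k/2}\sqrt{W_k}-\sqrt{\delta_j}$, and
$\sum_l a_{l+1}\delta_{j(l)}^{1/2}$ converges. Hence, for large $K$,
\begin{equation}\label{eq:lambda}
 \sum_{l\in\Lambda}a_{l+1}\sqrt{w_{j(l)}}\gg\Sigma_K,
\end{equation}
where $\Lambda$ consists of either the even or the odd $l$ with $2<j(l)\le2^{K+1}$.
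For large $K$, all these $l$ satisfy $1/|u_{n_l}|\le2q_{l+1}\le X_{K+2}$. So the mean
of $|e(Tu_{n_l})-1|$ over $0\le T\le X_{K+2}$ is $\gg1$. By \eqref{eq:coef} and
\eqref{eq:lambda}, we can fix a nonrandom $T\le X_{K+2}$ with
\[
 \sum_{l\in\Lambda}\E|\widehat{F_{j(l)}}(n_l)|\gg\Sigma_K .
\]

We now use a Riesz product, as in Sidon's theorem on lacunary series. Let
$\zeta_l=\widehat{F_{j(l)}}(n_l)/|\widehat{F_{j(l)}}(n_l)|$, with $0/0=0$, and put
\[
 \rho_l=\re(\zeta_le_{n_l}),\qquad\Pi=\prod_{l\in\Lambda}(1+\rho_l).
\]
Then $\Pi\ge0$. Since $q_{l+2}\ge2q_l$, we also have $\int\Pi\,d\lambda=1$. The levels
$j(l)$, $l\in\Lambda$, are distinct. The functions $\rho_l$ and $F_{j(l)}$ depend only
on the signs of level $j(l)$, and are odd in these signs. Likewise $\E F_j=0$ for every
$j$. By independence,
\[
 \E\|F\|_\infty\ge\E\int F\Pi\,d\lambda
 =\sum_{l\in\Lambda}\E\int F_{j(l)}\rho_l\,d\lambda
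 =\sum_{l\in\Lambda}\E|\widehat{F_{j(l)}}(n_l)|\gg\Sigma_K .
\]

Kahane's inequality \cite{Ka} for Rademacher series in a Banach space gives
$\E\|F\|_\infty^2\ll(\E\|F\|_\infty)^2$. By the Paley--Zygmund inequality, there is
$c>0$ such that $D_K\ge c\Sigma_K$ with probability at least $c$ for all large $K$. So
the event $\limsup_{K\in\mathcal K}D_K/\Sigma_K>0$ has positive probability. By Theorem
\ref{thm:convex}, changing finitely many signs changes $D_K$ by an amount bounded in
$K$. The event is thus a tail event, and it has probability one.
\end{proof}

We shall also use the identity
\begin{equation}\label{eq:cocycle}
 \Delta_T(S,\alpha,x+sv)=\Delta_{T+s}(S,\alpha,x)-\Delta_s(S,\alpha,x).
\end{equation}
Suppose that $\alpha$ is irrational and $\Delta_T$ is continuous in $x$. As orbits are
dense, \eqref{eq:cocycle} shows that bounded remainder for one starting point implies
a bound that is uniform over all starting points.

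\begin{proof}[Proof of Theorem \ref{thm:neg}(a)]
Let $\Omega_k=\omega(1/X_k)$ and $W_k=(\Omega_{k+2}-\Omega_{k+3})/2$. Then
$\Omega_{k+2}^{1/2}\le\sum_{i\ge k}(2W_i)^{1/2}$, and so
\[
 \sum_kk2^{k/2}\Omega_{k+2}^{1/2}\ll\sum_ii2^{i/2}W_i^{1/2}.
\]
By \eqref{eq:series}, $\Sigma_K\to\infty$. Lemma \ref{lem:random} gives a set $S$ for
which $D_K(\alpha)$ is unbounded for almost all $\alpha$. For these $\alpha$, the remark
above shows that no starting point has bounded remainder.

It remains to estimate $\beta_S(r)$. For $2^k<j\le2^{k+1}$ we have
$\sum_{i\ge j}w_i\le\Omega_{k+2}\le\omega(4^{-j})$. Thus the levels with $4^{-j}\le r$,
together with the circle $x_1=w$, lie in a strip of width at most $\omega(r)$. Its
$r$-neighbourhood has area at most $\omega(r)+2r\ll\omega(r)$. If $4^{-j}>r$, the
$r$-neighbourhood of the edges of level $j$ has area
\[
 \ll r2^jw_j\le r2^j\omega(4^{-j})\le2^{-j}\omega(r),
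\]
because $\omega(r)/r$ is nonincreasing. Summing over $j$ gives $\beta_S(r)\ll\omega(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}(b)]
We let $W_k$ vanish outside a sparse set $\mathcal K=\{k_1<k_2<\cdots\}$. Start with
$k_1=1$ and $W_1=1/4$. Given $k_i$, choose $k=k_{i+1}>k_i$ so large that
\[
 k2^{k/2}X_{k_i+2}^{-1/2}\ge i\,\psi(X_{k+4}),
\]
and set $W_{k_{i+1}}=1/X_{k_i+2}$. This is possible since $\psi(X_{k+4})=o(k2^{k/2})$.
Then $\Sigma_K/\psi(X_{K+4})\to\infty$ along $\mathcal K$. Take $S$ from Lemma
\ref{lem:random}, and let $\alpha$ satisfy its conclusion and Lemma \ref{lem:metric}.

Let $K\in\mathcal K$ be large, $X=X_{K+2}$ and $T\le X$. There are $O(X)$ squares of
level at most $2^{K+1}$. A vertical shift of the starting point by $h$ changes the time
spent in each of them by $O_\alpha(X|h|)$. All other squares lie in a vertical strip of
width $2/X$, in which the orbit spends time $O(1)$. So a vertical shift by
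$|h|\le2X^{-2}$ changes $\Delta_T$ by $O_\alpha(1)$.

By Lemma \ref{lem:metric}(i), some $q_l$ lies in $[X^2,X^3]$. The points $m\alpha$,
$0\le m<q_l$, come within $2/q_l$ of every point of the circle. Hence, for any $x$ and
$y$, there is $0\le s\le X^3+1$ such that $x+sv=y+(0,h)$ on the torus, with
$|h|\le2X^{-2}$. By \eqref{eq:cocycle},
\[
 \sup_{T\le X^4}|\Delta_T(S,\alpha,x)|\ge\tfrac12D_K(\alpha)-O_\alpha(1)
 \qquad\text{for every }x.
\]
Since $X^4=X_{K+4}$ and $\psi$ is nondecreasing, $|\Delta_T(S,\alpha,x)|/\psi(T)$ is
unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}(c)]
Let $\alpha$ be as in Lemma \ref{lem:metric}. Take $B=1/100$ and
$d\nu=(s\log\frac1s)^{-2}ds$ on $(0,B)$, and let $\ell=\int h_s\,d\nu(s)$ as in
\eqref{eq:green}. For small $\kappa>0$ the set
\[
 S=\{(t,y+t\alpha):0\le y\le B,\ 0\le t\le\kappa\ell(y)\}
\]
is convex and lies in $I^2$, and $\ell_S=\kappa\ell$. For $r<B$ we have
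\[
 \int_0^rs\,d\nu(s)=\frac1{\log(1/r)},\qquad\nu((r,B))\ll\frac1{r\log^2(1/r)}.
\]
So \eqref{eq:gamma} gives $\gamma_S(r)\ll1/\log\frac1r$. Next,
$h_s''=(1-s/B)\delta_0-\delta_s+(s/B)\delta_B$, where $\delta_s$ now denotes a point
mass. Hence $-(2\pi q)^2\hat h_s(q)=1-e(-qs)+O(s)$. Take imaginary parts and split the
integral against $\nu$ at $s=1/(4q)$. For large $q$ this gives
\[
 \frac{(2\pi q)^2}{\kappa}|\hat\tau(q)|\ge\frac{4q}{\log4q}-O\Bigl(\frac q{\log^2q}\Bigr),
\]
so that $|\hat\tau(q)|\gg1/(q\log q)$.

Suppose that $S$ has bounded remainder for some starting point. Since $\tau$ is
continuous, \eqref{eq:circle} and the density of orbits imply that
$\err_N(\tau,\alpha)$ is bounded in $N$. Taking the $q$th Fourier coefficient of the
sums gives $|\hat\tau(q)||e(Nq\alpha)-1|\ll\|q\alpha\|$ for all $N$, and hence
$|\hat\tau(q)|\ll\|q\alpha\|$. With $q=q_l$ we obtain $a_{l+1}\ll\log q_l\ll l$. This
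contradicts Lemma \ref{lem:metric}(ii).
\end{proof}

\end{document}
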